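\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{cleveref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\db}{\bar d}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[A Markov inequality for smooth embeddings]{A Markov inequality for smooth embeddings of rational balls in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three rational homology balls $B_{p_i,q_i}$ which embed smoothly and disjointly in the complex projective plane satisfy $p_1^2+p_2^2+p_3^2\ge3p_1p_2p_3$, and that equality occurs only for the triples which embed symplectically. This follows from a sharp inequality for smooth 4-orbifolds with $b_2=1$. We also prove that a smooth definite 4-manifold with trivial first homology contains at most $O(\log\log N)$ disjoint rational balls bounded by lens spaces of order at most $N$. Both results fail in the topological category.
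\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For coprime integers $p\ge q\ge1$, let $B_{p,q}$ be the rational homology ball which smooths the singularity $\frac1{p^2}(1,pq-1)$. Its boundary is the lens space $L(p^2,pq-1)$, and for $p=1$ it is the 4-ball. In algebraic and symplectic geometry, the position of these balls in $\CP^2$ is governed by the Markov equation
\begin{equation}\label{eq:Mkv}
p_1^2+p_2^2+p_3^2=3p_1p_2p_3.
\end{equation}
Given a solution in positive integers, smoothing $\PP(p_1^2,p_2^2,p_3^2)$ produces a symplectic embedding
\begin{equation}\label{eq:emb}
B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_3,q_3}\hookrightarrow\CP^2,
\end{equation}
where
\begin{equation}\label{eq:q}
q_i\equiv\pm3p_j/p_k\pmod{p_i}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Hacking and Prokhorov \cite{hp} showed that these smoothings account for all degenerations of $\CP^2$ with quotient singularities. Evans and Smith \cite{es} showed that they account for all disjoint unions of balls $B_{p,q}$ which embed symplectically.

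Owens \cite{owens} discovered that more balls embed smoothly, and raised the problem of finding the smooth answer. Many further examples have been constructed by Lisca and Parma \cite{lp1,lp2} and by Golla and Owens \cite{go}. The main obstruction has been the lattice embedding condition which Owens derived from Donaldson's theorem \cite{don}. It has been worked out for particular families of lens spaces in \cite{owens,carfora}. Our first result is a constraint on all smooth embeddings: one half of the Markov equation survives, and it singles out the symplectic triples.

\begin{maintheorem}
\label{thm:Markov}
Suppose that there is a smooth orientation-preserving embedding as in \eqref{eq:emb}, with $p_1,p_2,p_3\ge1$. Then
$$p_1^2+p_2^2+p_3^2\ge3p_1p_2p_3.$$
If equality holds then so does \eqref{eq:q}, and hence the same disjoint union embeds symplectically in $\CP^2$.
\end{maintheorem}

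Taking $p_3=1$ gives a sharp constraint on pairs of balls. The theorem holds with any smooth homology $\CP^2$ as the target of the given embedding, since we use only the homology of the complement.

Such complements are the subject of Koll\'ar's question \cite{kollar} of whether the orbifold Bogomolov--Miyaoka--Yau inequality has a counterpart in smooth topology. We deduce \Cref{thm:Markov} from the following sharp inequality, in which $s(b,a)$ is the Dedekind sum and $L(a,b)$ is oriented as the link of $\frac1a(1,b)$. We allow $a=1$; adding or removing such a boundary component changes neither side.

\begin{maintheorem}
\label{thm:orb}
Let $M$ be a smooth, compact, connected, positive-definite 4-manifold with $H_1(M;\zz)=0$, $H_2(M;\zz)\cong\zz$, and boundary $\bigsqcup_{i=1}^n-L(a_i,b_i)$. Then
\begin{equation}\label{eq:orb}
3+12\sum_{i=1}^ns(b_i,a_i)\le\frac{a_1^2+\dots+a_n^2+3-n}{a_1\cdots a_n}.
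\end{equation}
Equality holds if and only if at most three of the $a_i$ exceed $1$ and, after arranging that $n=3$, the $L(a_i,b_i)$ are the links of the three coordinate points of $\PP(a_1,a_2,a_3)$.
\end{maintheorem}

By the orbifold signature theorem, the left side of \eqref{eq:orb} is the Pontryagin number of the orbifold obtained by coning off the boundary components of $M$. Thus among such orbifolds with three singular points of given orders, the weighted projective plane has the largest Pontryagin number. This applies in particular to quotients of pseudofree circle actions on $S^5$ \cite{fs,kollar}. Besides the Markov triples, a family of Lisca and Parma and the Farey family of Golla and Owens also attain equality; see Examples \ref{ex:LP} and \ref{ex:GO}.

Koll\'ar's conjectured inequality would allow at most three disjoint rational balls with lens space boundary in $\CP^2$. One may ask for a bound in any definite 4-manifold. We obtain one which grows extremely slowly with the orders of the lens spaces, by which we mean the orders of their fundamental groups.

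\begin{maintheorem}
\label{thm:loglog}
For each $\beta$ there is a constant $C_\beta$ with the following property. Let $Z$ be a smooth, closed, definite 4-manifold with $H_1(Z;\zz)=0$ and $b_2(Z)=\beta$, and let $N\ge4$. If $Z$ contains $n$ disjoint smoothly embedded rational homology balls, each bounded by a lens space of order between $2$ and $N$, then
$$n\le C_\beta\log_2\log_2N.$$
\end{maintheorem}

There is no restriction here on the type of the balls or on their orientations. In contrast, $\CP^2$ contains roughly $\sqrt N/\log N$ such balls with locally flat boundary (\Cref{prop:top}).

We do not prove Koll\'ar's conjecture, and we do not decide whether any triple satisfying the inequality of \Cref{thm:Markov} strictly can be embedded. Owens' lattice obstruction cannot settle either point. We show in \Cref{prop:Syl} that it vanishes for $B_{2,1}\sqcup B_{5,1}\sqcup B_{101,1}$, and for arbitrarily large collections whose size is of order $\log\log N$.

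Our proofs start from the inequality of Ozsv\'ath and Szab\'o \cite{os} for the correction terms of the boundary of a definite manifold. Jo, Park and Park have applied this inequality and Donaldson's theorem to the same class of 4-manifolds, and have settled the algebraic Montgomery--Yang problem \cite{jpp1,jpp2}. The new step here is to average the inequality over short characteristic covectors, with weights which are equidistributed on each boundary component separately, although they are far from equidistributed on the whole boundary. Sums of correction terms of a lens space were used by Rasmussen \cite{ras} to study lens space surgeries. The test functions in \Cref{sec:def} are of a kind familiar from sphere packing bounds \cite{ce}. Further obstructions for triples are announced in \cite{go}, in a companion paper which we have not seen.

\section{Correction terms of lens spaces}
\label{sec:lens}

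Homology and cohomology are taken with integer coefficients unless others are shown. Except in \Cref{prop:top}, 4-manifolds are smooth, compact, connected and oriented. The lens space $L(a,b)$ is $-a/b$ surgery on the unknot. It bounds the negative-definite linear plumbing with weights $-e_1,\dots,-e_r$, where
$$\frac ab=[e_1,\dots,e_r]=e_1-\frac1{[e_2,\dots,e_r]},\qquad e_i\ge2.$$

We use the following results of Ozsv\'ath and Szab\'o \cite[Sections 4 and 9]{os}. The correction term $d(Y,\ft)\in\qq$ of a \spinc\ rational homology sphere is additive under connected sum and changes sign with the orientation. If $W$ is negative definite with boundary $Y$, then
\begin{equation}\label{eq:OSneg}
c_1(\fs)^2+b_2(W)\le4d(Y,\fs|_Y)
\end{equation}
for each \spinc\ structure $\fs$ on $W$. Suppose instead that $M$ is positive definite and that its boundary components $Y_1,\dots,Y_n$ are rational homology spheres. Drilling out arcs to connect the boundary and reversing the orientation, we obtain
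\begin{equation}\label{eq:OS}
c_1(\fs)^2-b_2(M)\ge4\sum_{i=1}^nd(Y_i,\fs|_{Y_i}).
\end{equation}

The \spinc\ structures on $-L(a,b)$ may be labelled by $\zz/a$, in such a way that $H^2\cong\zz/a$ acts by translation, and the correction terms $d_{a,b}(i)$ satisfy
\begin{equation}\label{eq:rec}
d_{a,b}(i)+d_{b,b'}(i)=\frac{(2i+1-a-b)^2}{4ab}-\frac14\qquad(0\le i<a+b).
\end{equation}
Here $a>b>0$, $b'$ is the remainder of $a$ modulo $b$, and $d_{1,0}=0$. This is \cite[Proposition 4.8]{os}, written for $+a/b$ surgery.

Let $\db(Y)$ denote the mean of the correction terms of $Y$ over all its \spinc\ structures. For a function $\phi$ on $\zz$ or $\zz/a$, write $\nabla_m\phi(i)=\phi(i)-\phi(i-m)$. Let $\delta_e$ be the indicator function of the residue class $e$. The next lemma is well known (see \cite{ras} for the first part); we include the short proof to fix the signs.

\begin{lemma}
\label{lem:lens}
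We have $\db(-L(a,b))=s(b,a)$ and
\begin{equation}\label{eq:diff}
\nabla_1\nabla_b\,d_{a,b}=\frac2a-2\delta_b.
\end{equation}
\end{lemma}

\begin{proof}
Average \eqref{eq:rec} over $i=u+v$, where $u\in\{0,\dots,a-1\}$ and $v\in\{0,\dots,b-1\}$ are independent and uniformly distributed. Then $i$ is uniform modulo $a$ and also modulo $b$, while $2i+1-a-b$ has mean $-1$ and variance $(a^2+b^2-2)/3$. Therefore
$$\db(-L(a,b))+\db(-L(b,b'))=\frac{a^2+b^2+1}{12ab}-\frac14.$$
This is the reciprocity law for Dedekind sums, so the first claim follows by induction.

Subtracting \eqref{eq:rec} for $i$ from \eqref{eq:rec} for $i+b$ gives
$$d_{a,b}(i+b)-d_{a,b}(i)=\frac{2i+1-a}a\qquad(0\le i<a).$$
Applying $\nabla_1$ to this periodic function gives $2/a-2\delta_0$, which is \eqref{eq:diff} shifted by $b$.
\end{proof}

We need two more classical facts about Dedekind sums. If $a/b=[e_1,\dots,e_r]$ and $0<b^*<a$ is the inverse of $b$ modulo $a$, then \cite{myerson}
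\begin{equation}\label{eq:cf}
12s(b,a)=\frac{b+b^*}a+\sum_{i=1}^r(e_i-3).
\end{equation}
If $a_1,a_2,a_3$ are pairwise coprime, then Rademacher's three-term law \cite{rad} states that
\begin{equation}\label{eq:Rad}
3+12\big(s(a_2a_3^{-1},a_1)+s(a_3a_1^{-1},a_2)+s(a_1a_2^{-1},a_3)\big)=\frac{a_1^2+a_2^2+a_3^2}{a_1a_2a_3}.
\end{equation}

\begin{lemma}
\label{lem:Wahl}
We have
$$12s(pq-1,p^2)=\begin{cases}\phantom{-}2-2/p^2&\text{if }\gcd(p,q)=1,\\-1-2/p^2&\text{if }\gcd(p,q)=2.\end{cases}$$
\end{lemma}

\begin{proof}
If $p=\gcd(p,q)$, the sum is $s(0,1)=0$ or $s(3,4)=-1/8$, as claimed. Otherwise take $0<q<p$. Then $b=pq-1$ has $b^*=p(p-q)-1$, so $b+b^*=p^2-2$. By \cite[Proposition 3.11]{ksb}, the continued fraction of $p^2/(pq-1)$ is obtained from $[4]$ in the first case, and from $[3,2,2,3]$ in the second, by repeatedly adding $1$ to the entry at one end and appending a $2$ at the other. These moves preserve $\sum(e_i-3)$, which therefore equals $1$ or $-2$ respectively. Now apply \eqref{eq:cf}.
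\end{proof}

For \Cref{thm:loglog} we need to know that a lens space which bounds a rational ball has small mean correction term but large maximal correction term. The second estimate rests on finding a short characteristic covector, as in the work of Owens and Strle \cite{ost} on general definite lattices.

\begin{lemma}
\label{lem:ball}
Let $Y$ be a lens space of order $p^2>1$, with either orientation, which bounds a rational homology ball. Then $|\db(Y)|<1/6$, and there is a \spinc\ structure $\ft$ with
$$4d(Y,\ft)\ge\tfrac13\log_2p.$$
\end{lemma}

\begin{proof}
Write $Y=L(a,b)$ with $a=p^2$, and expand $d_{a,b}(i)=\sum_{\zeta^a=1}c_\zeta\zeta^i$. By \Cref{lem:lens}, $c_1=s(b,a)$ and
$$|c_\zeta|=\frac2{a|1-\zeta||1-\zeta^b|}\qquad(\zeta\ne1).$$
The \spinc\ structures which extend over the ball form a coset of the subgroup of order $p$. Their correction terms vanish, by \eqref{eq:OSneg} applied to both orientations of the ball. Averaging over this coset leaves only the terms with $\zeta^p=1$. Hence, by the Cauchy--Schwarz inequality,
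$$|s(b,a)|\le\frac2{p^2}\sum_{\zeta^p=1,\ \zeta\ne1}\frac1{|1-\zeta|^2}=\frac2{p^2}\cdot\frac{p^2-1}{12}<\frac16.$$

Let $a/b=[e_1,\dots,e_r]$. By \eqref{eq:cf} and the bound just proved, $\sum e_i\le3r+1\le4r$. Thus $p^2\le e_1\cdots e_r\le4^r$, and so $r\ge\log_2p$.

Let $-Q$ be the intersection matrix of the plumbing bounded by $Y$. Choose a characteristic covector $c$ which takes the value $0$ on each vertex of even weight, and independent random values $\pm1$ on the vertices of odd weight. The expected value of $-c^2$ is the sum of $(Q^{-1})_{ii}$ over the odd vertices, and
$$(Q^{-1})_{ii}=\Big(e_i-\frac1{[e_{i-1},\dots,e_1]}-\frac1{[e_{i+1},\dots,e_r]}\Big)^{-1},$$
where a fraction is omitted if the corresponding neighbour does not exist. Each fraction is less than $1$, and is less than $1/2$ if the neighbour is odd. For an odd vertex it follows that $(Q^{-1})_{ii}<1$, and that $(Q^{-1})_{ii}<2/3$ unless the vertex has two even neighbours.

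Suppose that there are $r_0$ even vertices, $r_1$ odd vertices with two even neighbours, and $r_2$ other odd vertices. Then $r_1\le r_0$, so the expected value of $c^2+r$ is at least $r_0+r_2/3\ge r/3$. Some choice of $c$ attains this bound, and \eqref{eq:OSneg} completes the proof.
\end{proof}

\section{An obstruction from averaging correction terms}
\label{sec:avg}

In this section we prove Theorems \ref{thm:Markov} and \ref{thm:orb}. We first record the homology of the complement of a collection of balls. The case $Z=\CP^2$ is in \cite[Section 3]{owens}, and the argument is the same.

\begin{lemma}
\label{lem:hom}
Let $Z$ be a closed 4-manifold with $H_1(Z)=0$. Let $B_1,\dots,B_n\subset Z$ be disjoint rational homology balls bounded by lens spaces, and let $M$ be the complement of their interiors. Then $H_1(M)=0$, the order of $\partial B_i$ is a square $p_i^2$, and there is an exact sequence
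$$0\to H_2(M)\to H_2(Z)\to\bigoplus_{i=1}^n\zz/p_i\to0.$$
\end{lemma}

\begin{proof}
Remove the balls one at a time. Suppose that $M'=M\cup_YB$ and $H_1(M')=0$. By the Mayer--Vietoris sequence, the cyclic group $H_1(Y)$ maps onto $H_1(M)\oplus H_1(B)$. In particular $H_1(B)\cong\zz/p$ for some $p$, and $H_1(B,Y)=0$. Duality gives $H_2(B,Y)\cong\zz/p$ and $H_2(B)=0$, so $H_1(Y)$ has order $p^2$. The group $H_1(M)$ is a quotient of $H_2(M',M)\cong\zz/p$, and $H_1(M)\oplus\zz/p$ is cyclic, so $H_1(M)=0$.

The displayed sequence is part of the long exact sequence of $(Z,M)$, since $H_3(Z,M)\cong\bigoplus H^1(B_i)=0$.
\end{proof}

Now let $M$ be positive definite with $H_1(M)=0$ and $H_2(M)\cong\zz$. For the moment its boundary components $Y_1,\dots,Y_n$ may be any rational homology spheres. Put $a_i=|H_1(Y_i)|$, let $\alpha$ be the square of a generator of $H_2(M)$, and let $\ell$ generate $H^2(M)\cong\zz$. In the exact sequence
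$$H^2(M,\partial M)\to H^2(M)\to H^2(\partial M)\to0$$
the first map is multiplication by $\pm\alpha$. Hence $H^2(\partial M)$ is cyclic of order $\alpha$ and is generated by the restriction of $\ell$. It follows that the $a_i$ are pairwise coprime and that $\alpha=a_1\cdots a_n$.

For each $k\equiv\alpha\pmod2$ there is a unique \spinc\ structure on $M$ with $c_1=k\ell$, and it has $c_1^2=k^2/\alpha$. Set
$$\sigma=\sum_{i=1}^n(a_i-1).$$
At most one $a_i$ is even, so $\sigma+3\equiv\alpha\pmod2$. For $j\in\zz$ let $\fs_j$ be the \spinc\ structure with $c_1(\fs_j)=(2j+\sigma+3)\ell$, so that $\fs_{j+1}=\fs_j+\ell$. The function $D_i(j)=d(Y_i,\fs_j|_{Y_i})$ has period $a_i$, and its mean over a period is $\db(Y_i)$. By \eqref{eq:OS},
\begin{equation}\label{eq:h}
h(j):=\frac{(2j+\sigma+3)^2}{8\alpha}-\frac18-\frac12\sum_{i=1}^nD_i(j)\ge0\qquad\text{for all }j\in\zz.
\end{equation}

\begin{proposition}
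\label{prop:avg}
With the notation above,
$$3+12\sum_{i=1}^n\db(Y_i)\le\frac{a_1^2+\dots+a_n^2+3-n}{\alpha}.$$
If equality holds, then
\begin{equation}\label{eq:series}
\sum_{j\ge0}h(j)t^j=\frac{(1-t)^{n-3}}{(1-t^{a_1})\cdots(1-t^{a_n})}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $u_i\in\{0,\dots,a_i-1\}$ independently and uniformly, and let $J=-1-\sum u_i$. Then $J$ is uniformly distributed modulo each $a_i$, so the expected value of $D_i(J)$ is $\db(Y_i)$. Also
$$2J+\sigma+3=1+\sum_{i=1}^n(a_i-1-2u_i),$$
and the $i$th summand has mean $0$ and variance $(a_i^2-1)/3$. The expected value of $h(J)$ is therefore
\begin{equation}\label{eq:Eh}
\frac1{24}\left(\frac{a_1^2+\dots+a_n^2+3-n}{\alpha}-3-12\sum_{i=1}^n\db(Y_i)\right).
\end{equation}
By \eqref{eq:h} this is nonnegative, which proves the inequality.

The expected value of $h(J-1)$ is also \eqref{eq:Eh}, since the only change is that the constant term $1$ above becomes $-1$. The variable $J$ takes every integer value from $-\sigma-1$ to $-1$ with positive probability. So if equality holds, then
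\begin{equation}\label{eq:gap}
h(j)=0\qquad\text{for }-\sigma-2\le j\le-1.
\end{equation}
Consider the polynomial
$$R(t)=\sum_{l=0}^{\sigma+3}R_lt^l=(1-t)^3\prod_{i=1}^n(1+t+\dots+t^{a_i-1}).$$
It is divisible by $(1-t)^3$ and by each $1-t^{a_i}$. Since $h$ is the sum of a quadratic polynomial and functions of period $a_i$, we have $\sum_lR_lh(m-l)=0$ for every $m$. When $m\ge1$, the terms of this sum with $m-l<0$ vanish by \eqref{eq:gap}. Hence $H(t)=\sum_{j\ge0}h(j)t^j$ satisfies $R(t)H(t)=h(0)$.

Finally, $h(j)=j^2/2\alpha+O(j)$. As $t$ increases to $1$ we therefore have $H(t)\sim\alpha^{-1}(1-t)^{-3}$, while $R(t)\sim\alpha(1-t)^3$. So $h(0)=1$ and $H=1/R$, which is \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:orb}]
The inequality follows from \Cref{prop:avg} and \Cref{lem:lens}. The links of the coordinate points of a weighted projective plane give equality by \eqref{eq:Rad}.

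Suppose conversely that equality holds. Cap off any boundary components with $a_i=1$. The coefficient of $t$ in \eqref{eq:series} is then $3-n$, so $n\le3$ by \eqref{eq:h}. Remove 4-balls if necessary to make $n=3$. Now
$$\sum_{j\ge0}h(j)t^j=\frac1{(1-t^{a_1})(1-t^{a_2})(1-t^{a_3})}.$$
By symmetry it suffices to identify $L(a_1,b_1)$, and we may assume $a_1>1$.

Multiplying the series by $(1-t^{a_2})(1-t^{a_3})$ shows that $\nabla_{a_2}\nabla_{a_3}h(j)=\delta_0(j)$ for large $j$, where residues are taken modulo $a_1$. The operator $\nabla_{a_2}\nabla_{a_3}$ kills $D_2$ and $D_3$, and takes the polynomial part of \eqref{eq:h} to the constant $1/a_1$. Thus, as functions on $\zz/a_1$,
\begin{equation}\label{eq:D1}
\nabla_{a_2}\nabla_{a_3}D_1=\frac2{a_1}-2\delta_0.
\end{equation}
On the other hand, $D_1(j)=d_{a_1,b_1}(vj+i_0)$ for some $i_0$ and some unit $v$ modulo $a_1$. Put $r=v^{-1}$ and $r'=v^{-1}b_1$. By \eqref{eq:diff}, there is a residue $e$ with
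\begin{equation}\label{eq:D2}
\nabla_r\nabla_{r'}D_1=\frac2{a_1}-2\delta_e.
\end{equation}
Apply $\nabla_r\nabla_{r'}$ to \eqref{eq:D1} and $\nabla_{a_2}\nabla_{a_3}$ to \eqref{eq:D2}. Comparing the results gives
$$\delta_0+\delta_{r+r'}-\delta_r-\delta_{r'}=\delta_e+\delta_{e+a_2+a_3}-\delta_{e+a_2}-\delta_{e+a_3}.$$
None of $r,r',a_2,a_3$ is zero modulo $a_1$, so there is no cancellation within either side. We obtain equalities of multisets
$$\{0,r+r'\}=\{e,e+a_2+a_3\},\qquad\{r,r'\}=\{e+a_2,e+a_3\}.$$
The first shows that $e=0$ or $e=-a_2-a_3$. The second then shows that $\{r,r'\}$ is $\{a_2,a_3\}$ or $\{-a_2,-a_3\}$. In either case
\begin{equation}\label{eq:b1}
b_1\equiv(a_2/a_3)^{\pm1}\pmod{a_1},
\end{equation}
so $L(a_1,b_1)$ is the oriented link of $\frac1{a_1}(a_2,a_3)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:Markov}]
By \Cref{lem:hom}, the complement of the three balls satisfies the hypotheses of \Cref{thm:orb}, with $a_i=p_i^2$ and $b_i=p_iq_i-1$. Using \Cref{lem:Wahl}, we find
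$$9-\frac2{a_1}-\frac2{a_2}-\frac2{a_3}\le\frac{a_1^2+a_2^2+a_3^2}{a_1a_2a_3}.$$
This rearranges to $9a_1a_2a_3\le(a_1+a_2+a_3)^2$, and taking square roots gives the inequality.

If equality holds, then $p_2^2+p_3^2\equiv3p_1p_2p_3\pmod{p_1^2}$, and so
$$p_2^2/p_3^2\equiv p_1(3p_2/p_3)-1\pmod{p_1^2}.$$
The inverse of $p_1q_1-1$ modulo $p_1^2$ is $-p_1q_1-1$. Hence \eqref{eq:b1} gives $q_1\equiv\pm3p_2/p_3\pmod{p_1}$, and similarly for the other indices.
\end{proof}

The same inequality applies to other numbers and types of balls. We give three examples.

\begin{example}
\label{ex:many}
If balls $B_{p_i,q_i}$ with $2\le p_1\le\dots\le p_n$ embed disjointly in $\CP^2$, then $p_k>p_1\cdots p_{k-1}$ for each $k\ge2$. In particular $p_n>2^{2^{n-2}}$ if $n\ge2$.
\end{example}

\begin{proof}
The $p_i$ are pairwise coprime, hence distinct. Apply \Cref{thm:orb} to the complement of the first $k$ balls. Since $2-2/p_i^2\ge3/2$, we get
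$$\Big(3+\frac{3k}2\Big)(p_1\cdots p_k)^2\le p_1^4+\dots+p_k^4+3-k\le kp_k^4.$$
This proves the first claim. It follows that $p_1\cdots p_k>(p_1\cdots p_{k-1})^2$, which gives the second.
\end{proof}

\begin{example}
\label{ex:LP}
If $B_{p_1,q_1}\sqcup-B_{p_2,q_2}\sqcup-B_{p_3,q_3}$ embeds in $\CP^2$, then
$$|p_1^2-p_2^2-p_3^2|\ge p_1p_2p_3.$$
\end{example}

\begin{proof}
Reversing the orientation of a ball changes the sign of its Dedekind sum. With $a_i=p_i^2$, the left side of \eqref{eq:orb} is $1-2/a_1+2/a_2+2/a_3$, and the inequality rearranges to $a_1a_2a_3\le(a_1-a_2-a_3)^2$.
\end{proof}

Equality in \Cref{ex:LP} is the equation satisfied by the second family of triples in \cite[Theorem 1.2]{lp2}; see \cite[Section 5]{go}. For the next example, recall that \cite{go} also defines a rational ball $B_{p,q}$ with boundary $L(p^2,pq-1)$ when $\gcd(p,q)=2$.

\begin{example}
\label{ex:GO}
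Suppose that $\bigsqcup_{i=1}^3B_{p_i,q_i}$ embeds in $\overline{\CP^2}$, and that the numbers $\gcd(p_i,q_i)$ are $1,1,2$. Then the largest $p_i$ is at least the sum of the other two.
\end{example}

\begin{proof}
Reverse all orientations. By \Cref{lem:Wahl}, the left side of \eqref{eq:orb} is $2\sum p_i^{-2}$. The inequality rearranges to
$$(p_1+p_2+p_3)(-p_1+p_2+p_3)(p_1-p_2+p_3)(p_1+p_2-p_3)\le0.\qedhere$$
\end{proof}

Equality in \Cref{ex:GO} is the Farey relation satisfied by the triples which Golla and Owens embed in \cite{go}.

\section{Rational balls in definite 4-manifolds}
\label{sec:def}

In this section we prove \Cref{thm:loglog}. We will fix the \spinc\ structure on one boundary component so that its correction term is large, and average over the others. This contradicts \eqref{eq:OS} unless a certain lattice has a short vector. We then fill in one or two balls and repeat, and a volume estimate bounds the number of repetitions.

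Orient $Z$ to be positive definite. By \Cref{lem:hom} we may assume that $\beta\ge1$. Let $B_i$ be the given balls, and let $Y_i=-\partial B_i$, of order $p_i^2\le N$. For a set $S$ of indices, let $M_S$ be the complement of the interiors of the $B_i$ with $i\in S$. We regard $\Lambda_S=H_2(M_S)$ as a lattice in the Euclidean space $V=H_2(Z;\rr)$. It is contained in $H_2(Z)$, so it is integral.

Since $H_1(M_S)=0$, the group $H^2(M_S)$ is the dual lattice $\Lambda_S^*\subset V$, and restriction maps it onto $\bigoplus_{i\in S}H^2(Y_i)$. For $i\in S$, let $K_i\subset\Lambda_S^*$ be the kernel of restriction to $Y_i$, and let
$$\Gamma_i=K_i^*\supset\Lambda_S$$
be its dual lattice. Both depend on $S$. The quotient $\Gamma_i/\Lambda_S$ is the character group of $H^2(Y_i)$, so it is cyclic of order $p_i^2$. For $i\ne j$ we have $K_i+K_j=\Lambda_S^*$, and hence $\Gamma_i\cap\Gamma_j=\Lambda_S$.

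\begin{lemma}
\label{lem:short}
Suppose that $i\in S$ and $\log_2p_i>3\beta^2+2(|S|-1)$. Then for some $j\in S$, possibly equal to $i$, there is a vector $y\in\Gamma_i+\Gamma_j$ with $0<|y|<1$.
\end{lemma}

\begin{proof}
Suppose that there is no such vector. By \Cref{lem:ball}, we can choose a \spinc\ structure $\fs$ on $M_S$ with $4d(Y_i,\fs|_{Y_i})\ge\frac13\log_2p_i$. Let $x_0=c_1(\fs)/2\in V$. For each $\ell\in K_i$, inequality \eqref{eq:OS} for $\fs+\ell$ gives
\begin{equation}\label{eq:coset}
4|x_0+\ell|^2-\beta\ge\tfrac13\log_2p_i+4\sum_{j\in S\setminus\{i\}}d\big(Y_j,(\fs+\ell)|_{Y_j}\big).
\end{equation}
Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. As a function of $\ell$, the $j$th correction term is $\db(Y_j)$ plus a finite linear combination of characters $\mathbf e(y\cdot\ell)$ with $y\in\Gamma_j\setminus\Lambda_S$.

Let $g$ be a smooth real function on $V$ with $\int g^2=1$, compactly supported in the open ball of radius $1/2$. Let $\hat g(z)=\int g(x)\mathbf e(-x\cdot z)\,dx$, and put $f=|\hat g|^2$. Then $f$ is a nonnegative Schwartz function with
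$$\int f=1,\qquad\int|x|^2f=\frac1{4\pi^2}\int|\nabla g|^2.$$
The Fourier transforms of $f$ and of $|x|^2f$ are supported in the open unit ball. If $\phi$ is either of these two functions and $y\in V$, then Poisson summation gives
$$\covol(K_i)\sum_{\ell\in K_i}\phi(x_0+\ell)\,\mathbf e(y\cdot\ell)=\sum_{z\in\Gamma_i}\hat\phi(z-y)\,\mathbf e\big((z-y)\cdot x_0\big).$$
For $y=0$ the right side equals $\int\phi$, because $\Gamma_i$ has no nonzero vector in the open unit ball. For $y\in\Gamma_j\setminus\Lambda_S$ with $j\ne i$ it vanishes, because each $z-y$ is a nonzero vector of $\Gamma_i+\Gamma_j$.

Multiply \eqref{eq:coset} by $\covol(K_i)f(x_0+\ell)$ and sum over $\ell$. Using $|\db(Y_j)|<1/6$, we obtain
$$\frac1{\pi^2}\int|\nabla g|^2-\beta\ge\tfrac13\log_2p_i-\tfrac23(|S|-1).$$
The open ball of radius $1/2$ contains an open cube of side $1/\sqrt\beta$, whose first Dirichlet eigenvalue is $\pi^2\beta^2$. So the infimum of the left side over all $g$ is at most $\beta^2-\beta$. This contradicts the hypothesis on $p_i$.
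\end{proof}

\begin{lemma}
\label{lem:step}
Under the hypothesis of \Cref{lem:short}, there are a set $S'$ obtained from $S$ by deleting one or two elements, a vector $u\in\Lambda_{S'}$, and an integer $m$ with $2\le m\le N$, such that $0<|u|<m$ and the order of $u$ in $\Lambda_{S'}/\Lambda_S$ is at least $m$.
\end{lemma}

\begin{proof}
Take $j$ and $y$ from \Cref{lem:short}, and let $T=\{i,j\}$ and $S'=S\setminus T$. Then
$$(\Gamma_i+\Gamma_j)/\Lambda_S=\bigoplus_{k\in T}\Gamma_k/\Lambda_S\cong\bigoplus_{k\in T}\zz/p_k^2.$$
A class in $K_k$ vanishes on $Y_k$, so it extends over $B_k$, and therefore pairs integrally with $\Lambda_{S\setminus\{k\}}$. This means that $\Lambda_{S\setminus\{k\}}\subset\Gamma_k$. By \Cref{lem:hom}, $\Lambda_S$ has index $p_k$ in $\Lambda_{S\setminus\{k\}}$ and index $\prod_{k\in T}p_k$ in $\Lambda_{S'}$. It follows that $\Lambda_{S'}/\Lambda_S$ is the subgroup $\bigoplus_{k\in T}p_k\zz/p_k^2\zz$.

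Let $m$ be the order of $y$ modulo $\Lambda_{S'}$, and let $u=my$. Then $m\le p_ip_j\le N$ and $0<|u|<m$. Also $m\ge2$, since the integral lattice $\Lambda_{S'}$ has no nonzero vector of length less than $1$.

It remains to bound the order of $u$. Represent the components of $y$ by integers $y_k$. Let $\nu$ be the valuation at a prime dividing $m$. Since $m$ is the least common multiple of the orders of the $y_k$ modulo $p_k$, there is some $k\in T$ with $\nu(y_k)=\nu(p_k)-\nu(m)$. Then $\nu(my_k)=\nu(p_k)$, so the order of $my_k$ modulo $p_k^2$ has valuation $\nu(p_k)\ge\nu(m)$. Hence $m$ divides the order of $u$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_c$ be integral lattices of rank $\beta$ in $V$. Suppose that for $1\le k\le c$ we are given $u_k\in\Lambda_k$ and an integer $2\le m_k\le N$, such that $0<|u_k|<m_k$ and $u_k$ has order at least $m_k$ in $\Lambda_k/\Lambda_{k-1}$. Then
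$$c\le\beta(\beta+1)(1+\log_2\log_2N).$$
\end{lemma}

\begin{proof}
Let $u_{k_1},\dots,u_{k_r}$ be linearly independent, with $k_1<\dots<k_r=k$, and let $W$ be their span. If $l>k$ and $u_l\in W$, then $\Lambda_{l-1}\cap W$ has index at least $m_l$ in $\Lambda_l\cap W$. The lattice $\Lambda_c\cap W$ is integral, so its covolume in $W$ is at least $1$. Together with Hadamard's inequality, this gives
\begin{equation}\label{eq:vol}
\prod_{l>k,\ u_l\in W}m_l\le\covol(\Lambda_k\cap W)\le|u_{k_1}|\cdots|u_{k_r}|<m_{k_1}\cdots m_{k_r}.
\end{equation}

Fix an integer $e\ge0$, and consider only those indices $l$ with $2^e\le\log_2m_l<2^{e+1}$. Read the corresponding vectors in order. By \eqref{eq:vol}, once the dimension of their span has increased to $r$, at most $2r-1$ further vectors occur before it increases again. So there are at most $\sum_{r=1}^\beta2r=\beta(\beta+1)$ such indices. Every index arises for some $e$ with $0\le e\le\log_2\log_2N$.
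\end{proof}

\begin{proof}[Proof of \Cref{thm:loglog}]
Fix $\beta$, and put $x=\log_2\log_2N\ge1$. Let $n(x)$ be the largest possible number of balls, over all $Z$. By \Cref{lem:hom}, $\bigoplus\zz/p_i$ is generated by $\beta$ elements, so each prime divides at most $\beta$ of the $p_i$. Thus $n(x)\le\beta N$, and in particular $n(x)$ is bounded on bounded intervals.

Let $A=\beta(\beta+1)(1+x)$, and call the ball $B_i$ large if $\log_2p_i>3\beta^2+4A$. We claim that there are at most $2A$ large balls. If not, let $S_0$ index exactly $2\lfloor A\rfloor+1$ of them. Every nonempty subset of $S_0$ satisfies the hypothesis of \Cref{lem:short}. We may therefore apply \Cref{lem:step} a total of $c=\lfloor A\rfloor+1$ times, obtaining sets $S_0\supset S_1\supset\dots\supset S_c$. The lattices $\Lambda_{S_k}$ then contradict \Cref{lem:count}, and the claim follows.

The remaining balls have boundaries of order at most $2^{6\beta^2+8A}$. Hence
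$$n(x)\le2\beta(\beta+1)(1+x)+n(x'),\qquad x'=\log_2\big(6\beta^2+8\beta(\beta+1)(1+x)\big).$$
There is an $x_0$, depending only on $\beta$, such that $1\le x'\le x/2$ for $x\ge x_0$. Choose $C_\beta\ge8\beta(\beta+1)$ so that $n(x)\le C_\beta x$ for $1\le x\le x_0$. The displayed inequality extends this bound inductively to all $x\ge1$.
\end{proof}

\section{Topological embeddings and lattice embeddings}
\label{sec:limits}

We finish with two constructions. The first shows that Theorems \ref{thm:Markov} and \ref{thm:loglog} depend on smoothness. It follows the method which Edmonds \cite{edmonds} used to embed single lens spaces.

\begin{proposition}
\label{prop:top}
Let $p_1,\dots,p_n$ be distinct primes congruent to $1$ modulo $4$. For any $0<q_i<p_i$, the disjoint union $\bigsqcup B_{p_i,q_i}$ embeds topologically in $\CP^2$ with locally flat boundary.
\end{proposition}

\begin{proof}
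Let $B$ be the boundary connected sum of the balls, and let $\alpha=\prod p_i^2$. The numbers $-1$, $p_iq_i-1$ and $\alpha/p_i^2$ are all squares of units modulo $p_i^2$. It follows that the odd form $\langle\alpha\rangle$ presents the linking form of $-\partial B$.

Boyer \cite{boyer} and Stong \cite{stong} showed that an odd form which presents the linking form of a rational homology sphere is realised by a simply connected topological filling, with either value of the Kirby--Siebenmann invariant. Let $M$ be such a filling of $-\partial B$ with vanishing invariant. Since $\pi_1(\partial B)$ maps onto $\pi_1(B)$, the closed manifold $M\cup B$ is simply connected. Its intersection form is $\langle1\rangle$ and its Kirby--Siebenmann invariant vanishes, so it is homeomorphic to $\CP^2$ by Freedman's theorem \cite{freedman}. Finally, $B$ contains disjoint copies of its summands.
\end{proof}

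For instance, $B_{5,1}\sqcup B_{13,2}\sqcup B_{17,4}$ embeds topologically, but by \Cref{thm:Markov} it does not embed smoothly. Taking all primes $p\equiv1\pmod4$ up to $\sqrt N$ gives a number of balls asymptotic to $\sqrt N/\log N$.

For the second construction we recall the obstruction of \cite[Proposition 3.2]{owens}. Suppose that $\bigsqcup B_{p_i,q_i}$ embeds smoothly in $\CP^2$. Let $\Lambda_C$ be the intersection lattice of the union of the positive-definite linear plumbings with the same boundaries as the balls, and let $m-1$ be its rank. Then $\Lambda_C$ embeds in $\zz^m$, orthogonally to a primitive vector $w$ of square $\prod p_i^2$, in such a way that each unit vector pairs nontrivially with both $w$ and $\Lambda_C$.

\begin{proposition}
\label{prop:Syl}
Let $p_1=2$ and $p_{k+1}=(p_1\cdots p_k)^2+1$. For every $n\ge1$, the disjoint union $\bigsqcup_{k=1}^nB_{p_k,1}$ admits a lattice embedding as above. Its boundary components have order at most $2^{3^n}$.
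\end{proposition}

\begin{proof}
The positive-definite plumbing for $B_{p,1}$ has weights $p,2,\dots,2$, with $p$ entries equal to $2$ following the first entry. We construct the embedding inductively, starting from the empty lattice and $w=(1)\in\zz$.

Suppose that the first $k$ chains are embedded in $\zz^m$, orthogonally to a primitive vector $w$ with no zero entry and with $w\cdot w=\alpha=(p_1\cdots p_k)^2$. Put $p=p_{k+1}=\alpha+1$. Adjoin orthonormal vectors $f_0,\dots,f_p$, and map the vertices of the next chain to
$$w-f_0,\quad f_0-f_1,\quad\dots,\quad f_{p-1}-f_p.$$
These have the correct pairings, and are orthogonal to the earlier chains. All the chains are orthogonal to
$$w'=w+\alpha(f_0+\dots+f_p).$$
This vector is primitive, has no zero entry, and has square $\alpha+\alpha^2(\alpha+2)=\alpha p^2$. It spans the orthogonal complement of the chains and is not a multiple of a unit vector, so each unit vector also pairs nontrivially with some vertex.

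For the last claim, the products $P_k=p_1\cdots p_k$ satisfy $2P_{k+1}^2\le(2P_k^2)^3$ with $P_0=1$. Hence $p_n^2\le P_n^2\le2^{3^n}$.
\end{proof}

Thus any improvement on the order of growth in \Cref{thm:loglog} needs more than this lattice obstruction. The same is true of any proof that a smooth embedding \eqref{eq:emb} with all $p_i\ge2$ must satisfy the Markov equation.

\end{document}
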